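\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Projected Volumes and Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a compact set $T\subset\R^n$, is there a convex body of the same volume whose projection onto every subspace has volume at most that of $T$? If only coordinate subspaces are considered then the answer is yes, by the box theorem of Bollobás and Thomason. It is also yes if only lines are considered, by the Rogers--Brascamp--Lieb--Luttinger inequality.

We show that in general the answer is no: for all large $n$ there is a set $T$ such that every convex body with no larger projections has volume at most $e^{-cn}|T|$. The proof shows that a positive answer would imply a logarithmic Brunn--Minkowski inequality for projections of all dimensions, and that this inequality fails for lines and planes in $\R^8$. We also prove a form of the box theorem that does hold for all subspaces: the convex hull of $T$ contains a convex body whose ratios of projected volume to volume are all at most those of $T$.
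\end{abstract}

\section{Introduction}
By a \textit{body} we mean a non-empty compact subset of $\R^n$, and by a \textit{convex body} a convex one with non-empty interior. For a body $T$ and a linear subspace $E$, write $T_E$ for the orthogonal projection of $T$ onto $E$, and $|T_E|$ for its $(\dim E)$-dimensional volume. We take $|T_E|=1$ when $E=\{0\}$. How large can $|T|$ be, given upper bounds on some of the $|T_E|$?

For coordinate subspaces this was answered by Bollobás and Thomason [2].

\begin{thm}[Box theorem]\label{box}
For every body $T\subset\R^n$ of positive volume there is an axis-parallel box $K$ with $|K|=|T|$ and $|K_E|\le|T_E|$ for every coordinate subspace $E$.
\end{thm}

This contains the Loomis--Whitney inequality and the uniform cover inequalities. Leader, Ranđelović and Räty [10] proved that the uniform cover inequalities generate all linear inequalities between the logarithms of the coordinate projection volumes.

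What happens for other subspaces? Boxes are no longer enough, but one expects convex bodies to take their place. For lines this follows from the Rogers--Brascamp--Lieb--Luttinger inequality [5], as observed by Milman and Yehudayoff [11, Section 8.1].

\begin{thm}\label{lines}
For every body $T\subset\R^n$ of positive volume there is a convex body $K$ with $|K|=|T|$ and $|K_E|\le|T_E|$ for every line $E$.
\end{thm}

There is further evidence for projections of higher dimension. The inequality of [5] gives convex extremal sets for families of subspaces with enough symmetry. Christ and Maldague [7] began the study of families without this symmetry, and proved that convex maximisers persist for certain small perturbations of symmetric families of four planes in $\R^4$. Karasev, Petrunin and Plakhov [9] extended the isoperimetric inequality for the mean hyperplane projection from convex bodies to compact sets. All of this suggests the following coordinate-free version of the box theorem.

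\begin{qn}\label{question}
Given a body $T\subset\R^n$ of positive volume, is there a convex body $K$ with $|K|=|T|$ and $|K_E|\le|T_E|$ for every subspace $E$?
\end{qn}

Theorem \ref{lines} gives a positive answer for $n\le2$. A positive answer in general would reduce every problem of bounding volume by projected volumes to the convex case. Our main result is that the answer is negative, by an exponential factor.

\begin{thm}\label{main}
There exist $c>0$ and $n_0$ with the following property. For each $n\ge n_0$ there are a body $T\subset\R^n$ of positive volume and a finite family $\mathcal E$ of subspaces such that every convex body $K$ with $|K_E|\le|T_E|$ for all $E\in\mathcal E$ satisfies
$$|K|\le e^{-cn}|T|.$$
For $n=n_0$ one can take $T$ to be a union of two convex bodies with a common interior point.
\end{thm}

In the language of [5] and [7], consider the form $\int\prod_{E\in\mathcal E}\mathbf 1_{B_E}(x_E)\,dx$ on sets $B_E\subset E$ of prescribed measures, where $x_E$ is the projection of $x$. Theorem \ref{main} shows that its supremum can be exponentially larger than its supremum over convex sets. So no symmetrisation that produces convex sets can extend the Rogers--Brascamp--Lieb--Luttinger inequality to arbitrary linear maps.

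The proof goes through a second question. Given two convex bodies of volume $1$, is there a body of volume $1$ whose projected volumes are at most the geometric means of theirs? For coordinate subspaces there is, by Theorem \ref{box}. For lines and origin-symmetric convex bodies this is the logarithmic Brunn--Minkowski conjecture of Böröczky, Lutwak, Yang and Zhang [3], of which a proof appears in the recent preprint [12]. It fails once planes are allowed as well.

\begin{thm}\label{mean}
There are origin-symmetric convex bodies $K,K'\subset\R^8$ of volume $1$, and a family $\mathcal E$ consisting of the coordinate axes and three planes, such that no body $S$ with $|S|\ge1$ satisfies
$$|S_E|\le\sqrt{|K_E|\,|K'_E|}\qquad\text{for all }E\in\mathcal E.$$
\end{thm}

These geometric means are consistent with volume $1$ in every valid inequality of the form $|S|\le C\prod_E|S_E|^{c_E}$. Thus, unlike in the coordinate case, such inequalities do not determine the largest possible volume, even if their best constants are known.

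Something does survive for arbitrary subspaces, if we compare the mean sections $|T|/|T_E|$ and control the size of $K$ by inclusion.

\begin{thm}\label{ratio}
For every body $T\subset\R^n$ of positive volume there is a convex body $K\subset\conv T$ such that
$$\frac{|K_E|}{|K|}\le\frac{|T_E|}{|T|}\qquad\text{for every subspace }E.$$
\end{thm}

One cannot simply take $K=\conv T$, as a square together with a distant point shows. The closest earlier result that we know of is the convexity of the Cheeger set of a convex body (see Alter and Caselles [1]), which concerns the single ratio of perimeter to volume.

Section 2 proves Theorem \ref{mean} by an explicit construction. In Section 3 we show that a positive answer to Question \ref{question} would produce the geometric means that Theorem \ref{mean} forbids, and deduce Theorem \ref{main}. That step uses compactness and gives no explicit value of $n_0$. Section 4 contains the proof of Theorem \ref{ratio} and two conjectures.

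We use two standard facts throughout. First, the non-empty compact convex subsets of a fixed cube form a compact space in the Hausdorff metric, on which each $|K_E|$ is continuous. Secondly, if $\pi$ is a surjective linear map then $|\pi T|$ is a constant multiple of $|T_E|$, where $E=(\ker\pi)^\perp$. We may therefore specify a subspace by giving a linear map.

\section{Proof of Theorem \ref{mean}}
We shall build a family of bodies $H_\lambda$, each of which is essentially the only body of largest volume subject to ten of its projected volumes. These ten will be monomials in $\lambda$, so a geometric mean of two members of the family has to be the member between them. An eleventh projection will then be too large.

Write $t_+=\max(t,0)$ and $\Lambda(z)=(1-|z|)_+$. We start from the Riesz--Sobolev inequality in the following form: if $S_1,S_2,U\subset\R$ have measures $1,1,u$, then
\begin{equation}\label{riesz}
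\int_U\mathbf 1_{S_1}*\mathbf 1_{S_2}\le\int_{-u/2}^{u/2}\Lambda .
\end{equation}
By a theorem of Burchard [6], if $0<u<2$ and equality holds then the three sets are intervals up to null sets.

\begin{lem}\label{tent}
Let $S_1,S_2\subset\R$ have measure $1$, and let $f=\mathbf 1_{S_1}*\mathbf 1_{S_2}$. Then $\int(f-\sigma)_+\le\int(\Lambda-\sigma)_+$ for all $\sigma>0$. If equality holds for some $\sigma\in(0,1)$ then $S_1$ and $S_2$ are intervals up to null sets.
\end{lem}
\begin{proof}
Apply (\ref{riesz}) to $U=\{f>\sigma\}$, which has finite measure $u$. This gives
$$\int(f-\sigma)_+\le\int_{-u/2}^{u/2}(\Lambda-\sigma)\le\int(\Lambda-\sigma)_+ .$$
If $\sigma<1$ then equality in the second step forces $u=2(1-\sigma)$, so Burchard's theorem applies to the first step.
\end{proof}

Put $\epsilon=10^{-3}$ and $\tau=1-\epsilon$. Define $\pi:\R^4\to\R^2$ by $\pi(x)=(x_1+x_2,\,x_3+x_4)$, and set
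$$A=\{(z,w):\Lambda(z)\Lambda(w)\ge\tau\},\qquad G=[-\tfrac12,\tfrac12]^4\cap\pi^{-1}(A).$$
Cutting a cube along a level set of its fibre volumes in this way, and the dilation symmetry used below, both appear in [7].

Since $\Lambda$ is even and log-concave, $A$ and $G$ are origin-symmetric convex bodies. We have $\pi G=A$, and the projection of $G$ onto each axis has length $1$. The map $\pi$ sends Lebesgue measure on the cube to the density $\Lambda(z)\Lambda(w)$, so
$$|G|=\tau|A|+\iint(\Lambda(z)\Lambda(w)-\tau)_+\,dz\,dw .$$

\begin{lem}\label{rigid}
Let $S\subset\R^4$ be a body whose projections onto the axes have measure at most $1$, and suppose that $|\pi S|\le|A|$. Then $|S|\le|G|$. If $|S|=|G|$ then $S$ is a translate of $G$ up to a null set.
\end{lem}
\begin{proof}
Choose sets $S_1,\dots,S_4$ of measure $1$ with $S\subset S_1\times\dots\times S_4$. Let $f=\mathbf 1_{S_1}*\mathbf 1_{S_2}$ and $g=\mathbf 1_{S_3}*\mathbf 1_{S_4}$. Then
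\begin{equation}\label{bath}
|S|\le\iint_{\pi S}f(z)g(w)\le\tau|\pi S|+\iint(f(z)g(w)-\tau)_+ .
\end{equation}
Applying Lemma \ref{tent}, first for each fixed $w$ and then for each fixed $z$, gives
\begin{equation}\label{twice}
\iint(f(z)g(w)-\tau)_+\le\iint(\Lambda(z)g(w)-\tau)_+\le\iint(\Lambda(z)\Lambda(w)-\tau)_+ .
\end{equation}
Hence $|S|\le|G|$.

Suppose that $|S|=|G|$. The second step of (\ref{twice}) is then an equality for some $z$ with $\Lambda(z)>\tau$, so $S_3$ and $S_4$ are intervals up to null sets. Exchanging the roles of $z$ and $w$ gives the same for $S_1$ and $S_2$. After a translation, each $S_i$ is $[-\frac12,\frac12]$ up to a null set, and $f=g=\Lambda$. Equality in the second step of (\ref{bath}) now gives $\pi S=A$ up to a null set, and equality in the first gives $S=G$ up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
For $\lambda>0$ let $G_\lambda=\operatorname{diag}(\lambda,\lambda,1,1)\,G$ and $H_\lambda=G_\lambda\times G_\lambda\subset\R^8$. For $(x,x')\in\R^4\times\R^4$ write $(z,w)=\pi(x)$ and $(z',w')=\pi(x')$. Our three planes are given by the maps $\pi(x)$, $\pi(x')$ and
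$$\rho(x,x')=(z+2z'+3w',\ w+z'+2w').$$
Call the eight axes and the first two planes \textit{basic}. The volume of $H_\lambda$ is $\lambda^4|G|^2$, and each of its basic projections has size $1$, $\lambda$ or $\lambda|A|$.

Let $S$ be a body with $|S|\ge|H_\lambda|$ whose basic projections are no larger than those of $H_\lambda$. It lies in the product of its two projections onto $\R^4$. By Lemma \ref{rigid}, rescaled, each of these has volume at most $|G_\lambda|$. So both have exactly this volume, and $S$ is a translate of $H_\lambda$ up to a null set. As $S$ is closed, it contains this translate. Therefore
\begin{equation}\label{forced}
|\rho S|\ge|\rho H_\lambda|.
\end{equation}

We next estimate $|\rho H_\lambda|$. Let $R=\{(z,w):|z|+|w|\le1\}$. Clearly $\epsilon R\subset A$. On $A$ we have $|z|,|w|\le\epsilon$, and hence $|z|+|w|\le\epsilon+|zw|\le\epsilon(1+\epsilon)$. Thus
$$\epsilon R\subset A\subset\epsilon(1+\epsilon)R .$$
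The square $R$ is the sum of two centred segments, with vectors $(1,1)$ and $(1,-1)$. It follows that $\epsilon Z_\lambda\subset\rho H_\lambda\subset\epsilon(1+\epsilon)Z_\lambda$, where $Z_\lambda$ is the sum of the four centred segments with vectors
$$(\lambda,1),\quad(\lambda,-1),\quad(2\lambda+3,\lambda+2),\quad(2\lambda-3,\lambda-2).$$
The area of $Z_\lambda$ is the sum of the absolute determinants of the six pairs of these vectors. For $1\le\lambda\le\sqrt3$ this is
$$|Z_\lambda|=4\lambda+2(3-\lambda^2)+(\lambda-1)(3-\lambda)+(\lambda+1)(\lambda+3)=6+12\lambda-2\lambda^2 .$$
At $\lambda=1,\frac54,\frac{25}{16}$ the values are $16,\frac{143}8,\frac{2543}{128}$. Consequently
\begin{equation}\label{concave}
\frac{|\rho H_{5/4}|^2}{|\rho H_1|\,|\rho H_{25/16}|}\ge\frac{20449}{20344}\,(1+\epsilon)^{-4}>1 .
\end{equation}

The volume and basic projected volumes of $H_{5/4}$ are the geometric means of those of $H_1$ and $H_{25/16}$. So by (\ref{forced}) and (\ref{concave}), no body has volume at least the geometric mean and all eleven projected volumes at most the geometric means. This conclusion is unaffected by dilating $H_1$ and $H_{25/16}$, and we take $K$ and $K'$ to be their dilates of volume $1$.
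\end{proof}

\section{Proof of Theorem \ref{main}}
In the next three lemmas we assume the following statement, aiming for a contradiction.
\begin{quote}
$(\ast)$ In every dimension, if $T$ is a union of two convex bodies with a common interior point, then there is a convex body $M$ with $|M|=|T|$ and $|M_E|\le|T_E|$ for all subspaces $E$.
\end{quote}
The idea is to apply $(\ast)$ to the union of high Cartesian powers of two convex bodies $K$ and $K'$, and to take a random slice of the resulting body $M$. Convexity of $M$ will prevent the slice from being sometimes like $K$ and sometimes like $K'$, so it will have to interpolate between them.

\begin{lem}\label{random}
Assume $(\ast)$. Let $K,K'\subset\R^d$ be convex bodies of volume $1$, and put $a_E=\frac12(|K_E|+|K'_E|)$. Then there are a compact convex set $\Omega\subset\R^d$ and a random convex body $L\subset\Omega$, with $\log|L|$ integrable, such that for all subspaces $E$ we have
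$$|\Omega_E|\le2a_E,\qquad\E\frac{|L_E|}{|L|}\le a_E,\qquad\E\log|L|\le0 .$$
\end{lem}
\begin{proof}
Translate $K$ and $K'$ so that they are distinct and have a common interior point. For $r\ge2$ the set $T=K^r\cup(K')^r\subset(\R^d)^r$ has volume $v_r=2-|K\cap K'|^r$, and $v_r\to2$. Let $M$ be given by $(\ast)$, and let $X=(X_1,\dots,X_r)$ be a uniformly random point of $M$.

We choose the direction of the slice by the argument behind Han's inequality [8]. Write $h$ for differential entropy; all marginals of $X$ have bounded densities and bounded supports, so all entropies are finite. Since conditioning does not increase entropy,
$$\sum_{j=1}^rh\bigl(X_j\mid(X_i)_{i\ne j}\bigr)\le\sum_{j=1}^rh\bigl(X_j\mid(X_i)_{i<j}\bigr)=h(X)\le\log2 .$$
After relabelling, we may assume that $h(X_1\mid Y)\le(\log2)/r$, where $Y=(X_2,\dots,X_r)$. Write $M(y)=\{x\in\R^d:(x,y)\in M\}$, and let $L^{(r)}=M(Y)$. Given $Y$, the point $X_1$ is uniform in $L^{(r)}$, so
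\begin{equation}\label{entropy}
\E\log|L^{(r)}|\le\frac{\log2}{r}.
\end{equation}

Let $E$ be a subspace of $\R^d$, and put $F=E\times(\R^d)^{r-1}$. The density of $Y$ is $|M(y)|/v_r$, so Fubini's theorem gives
\begin{equation}\label{slice}
\E\frac{|L^{(r)}_E|}{|L^{(r)}|}=\frac1{v_r}\int_{|M(y)|>0}|M(y)_E|\,dy\le\frac{|M_F|}{v_r}\le\frac{|T_F|}{v_r}\le\frac{2a_E}{v_r}.
\end{equation}
Let $\Omega^{(r)}$ be the projection of $M$ onto the first factor. Then $L^{(r)}\subset\Omega^{(r)}$, and comparing $M$ and $T$ on the subspace $E\times\{0\}$ gives $|\Omega^{(r)}_E|\le2a_E$.

In particular, after translating, all the $\Omega^{(r)}$ lie in a fixed cube. Along a subsequence, $\Omega^{(r)}$ converges to some $\Omega$, and $L^{(r)}$ converges in distribution to a random compact convex set $L\subset\Omega$. By Skorokhod's representation theorem we may take the latter convergence to be almost sure.

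The case $E=\{0\}$ of (\ref{slice}) says that $\E|L^{(r)}|^{-1}\le2$. By Fatou's lemma, $|L|>0$ almost surely. Since also $|L^{(r)}|\le2$, the variables $\log|L^{(r)}|$ are uniformly integrable, so (\ref{entropy}) passes to the limit. So does (\ref{slice}), by Fatou's lemma again.
\end{proof}

We now remove the randomness.

\begin{lem}\label{fixed}
Assume $(\ast)$, and let $K,K'\subset\R^d$ be convex bodies of volume $1$. Then there is a convex body $J\subset\R^d$ of volume $1$ such that, for every finite sequence $E_1,\dots,E_q$ of subspaces (with repetitions allowed),
\begin{equation}\label{products}
\prod_{i=1}^q|J_{E_i}|\le\frac12\Bigl(\prod_{i=1}^q|K_{E_i}|+\prod_{i=1}^q|K'_{E_i}|\Bigr).
\end{equation}
\end{lem}
\begin{proof}
For $N\ge2$, apply Lemma \ref{random} to $K^N$ and $(K')^N$. We obtain $L\subset\Omega\subset(\R^d)^N$, where $|\Omega|\le2$ and the projections of $\Omega$ onto the axes have lengths at most some $b$ independent of $N$.

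We first show that $L$ is a product. Let $L_j$ be the projection of $L$ onto the $j$th factor, and $L_{-j}$ its projection onto the product of the other factors. The variables $U=|L_j|/|L|$ and $V=|L_{-j}|/|L|$ have mean at most $1$. As $|L|\le|L_j||L_{-j}|$, we have
$$-\log|L|\le\log U+\log V\le U+V-2 .$$
The left side has non-negative mean and the right side has non-positive mean. So both inequalities are almost surely equalities, which gives $U=V=1$ and $|L|=1$. Hence $|L_j|=1$ for all $j$. The convex bodies $L\subset L_1\times\dots\times L_N$ thus have the same volume, and so are equal.

Apply Lemma \ref{random} to a product of subspaces of the factors. For distinct $j_1,\dots,j_q$ it now gives
\begin{equation}\label{moments}
\E\prod_{i=1}^q|(L_{j_i})_{E_i}|\le\frac12\Bigl(\prod_{i=1}^q|K_{E_i}|+\prod_{i=1}^q|K'_{E_i}|\Bigr).
\end{equation}

Next we show that most of the factors are nearly deterministic up to translation. Let $\mathcal K$ be the compact space of convex bodies in $[-b,b]^d$ with volume $1$ and centroid $0$. Let $\mathcal P$ be the space of probability measures on $\mathcal K$, which is compact and metrisable in the weak topology. For $\mu\in\mathcal P$ put
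$$D(\mu)=\iint\log\bigl|\tfrac12(P+P')\bigr|\,d\mu(P)\,d\mu(P').$$
This is continuous in $\mu$. By the Brunn--Minkowski inequality and its equality case, the integrand is non-negative and vanishes only when $P=P'$. Thus $D\ge0$, with equality only for point masses.

Let $\mu_{N,j}\in\mathcal P$ be the law of the centred translate of $L_j$. If $L'$ is an independent copy of $L$, then
$$\prod_{j=1}^N\tfrac12(L_j+L'_j)=\tfrac12(L+L')\subset\Omega,$$
because $\Omega$ is convex. Taking logarithms of volumes and then expectations, we get
\begin{equation}\label{sumD}
\sum_{j=1}^ND(\mu_{N,j})\le\log2 .
\end{equation}

There is a $\mu\in\mathcal P$ such that, for every neighbourhood $W$ of $\mu$, the number of $j$ with $\mu_{N,j}\in W$ is unbounded as $N$ varies. Indeed, otherwise finitely many open sets with bounded counts would cover $\mathcal P$, and $N$ would be bounded. We must have $D(\mu)=0$, since otherwise $W=\{D>D(\mu)/2\}$ contradicts (\ref{sumD}). So $\mu$ is the point mass at some $J\in\mathcal K$.

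Given $q$, choose a sequence of values of $N$, and for each of them distinct indices $j_1,\dots,j_q$, such that $\mu_{N,j_i}\to\mu$ for every $i$. The centred translates of $L_{j_1},\dots,L_{j_q}$ then all tend to $J$ in probability. By bounded convergence, (\ref{moments}) yields (\ref{products}).
\end{proof}

Fix subspaces $E_1,\dots,E_m$ of $\R^d$ that include the coordinate axes. Write $x(K)=(\log|K_{E_i}|)_{i=1}^m$, order $\R^m$ coordinatewise, and let
$$\mathcal C=\{y\in\R^m:\ y\ge x(K)\text{ for some convex body }K\text{ of volume }1\}.$$

\begin{lem}\label{convex}
If $(\ast)$ holds then $\mathcal C$ is convex.
\end{lem}
\begin{proof}
An upper bound on $x(K)$ confines a translate of $K$ to a fixed cube, so $\mathcal C$ is closed. If it is not convex, then it contains two distinct points $y,y'$ such that the open segment between them misses $\mathcal C$. Choose convex bodies $K,K'$ of volume $1$ with $x(K)\le y$ and $x(K')\le y'$, and put $x^\theta=(1-\theta)x(K)+\theta x(K')$. Since $\mathcal C$ is an up-set,
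\begin{equation}\label{gap}
x^\theta\notin\mathcal C\qquad\text{for all }0<\theta<1 .
\end{equation}

Let $J$ be given by Lemma \ref{fixed}. Repeating each $E_i$ exactly $\alpha_i$ times in (\ref{products}) shows that
$$\alpha\cdot x(J)\le\max(\alpha\cdot x^0,\ \alpha\cdot x^1)$$
for all non-negative integer vectors $\alpha$. By scaling and continuity the same holds for all real $\alpha\ge0$. So no hyperplane strictly separates $x(J)$ from the closed convex set $\{v:v\le x^\theta\text{ for some }\theta\in[0,1]\}$, and therefore $x(J)\le x^\theta$ for some $\theta\in[0,1]$. By (\ref{gap}) this $\theta$ is $0$ or $1$, and by symmetry we may assume that $x(J)\le x^0$.

Whenever $x^1_i<x^0_i$, the case $q=1$ of (\ref{products}) gives the strict inequality $x(J)_i<x^0_i$. It follows that $x(J)\le x^\theta$ for all sufficiently small $\theta>0$, contradicting (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
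For the subspaces of Theorem \ref{mean}, the midpoint of $x(K)$ and $x(K')$ is not in $\mathcal C$. By Lemma \ref{convex}, $(\ast)$ is false. Let $S\subset\R^{n_0}$ be a union of two convex bodies for which it fails.

Let $Q$ be the axis-parallel box whose side lengths are the measures of the projections of $S$ onto the axes. The compact convex sets $M\subset Q$ with $|M|\ge|S|$ form a compact space. None of them satisfies all the closed conditions $|M_E|\le|S_E|$, since otherwise we could shrink it to have volume $|S|$. Hence there is a finite family $\mathcal E_0$ of subspaces, which we take to include the axes, whose conditions already exclude all of them.

Any convex body satisfying the conditions for $\mathcal E_0$ has a translate in $Q$. By compactness again, there is $\theta\in(0,1)$ such that every such convex body has volume at most $\theta|S|$.

Now let $n\ge n_0$, and put $q=\lfloor n/n_0\rfloor$ and $T=S^q\times[0,1]^{n-qn_0}$. Let $\mathcal E$ consist of a copy of $\mathcal E_0$ in each of the $q$ factors $\R^{n_0}$, together with the remaining axes. Suppose that $K$ is a convex body with $|K_E|\le|T_E|$ for all $E\in\mathcal E$. Its projection onto each factor $\R^{n_0}$ is convex, and so has volume at most $\theta|S|$. Its projections onto the remaining axes have length at most $1$. Since $K$ lies in the product of these projections,
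$$|K|\le\theta^q|S|^q\le\theta^{\,n/(2n_0)}|T|.\qedhere$$
\end{proof}

\section{Further properties of projected volumes}
We turn to Theorem \ref{ratio}. Fix a body $T\subset\R^n$ of positive volume, and let $\Omega$ be the interior of $\conv T$. Fix proper subspaces $E_1,\dots,E_m$ with $E_1=\{0\}$. For a body $S$ of positive volume write $r(S)=(|S_{E_i}|/|S|)_{i=1}^m$, and for $\tau\in(0,\infty)^m$ put
$$g(\tau)=\min\{\tau\cdot r(K):\ K\subset\conv T\text{ a convex body}\}.$$
The minimum is attained and positive, since $\tau\cdot r(K)$ includes the term $\tau_1/|K|$.

We shall use Prékopa's theorem [13]: integrating out some of the variables of a log-concave function leaves a log-concave function. The device of carrying log-concavity through an iteration in this way goes back to Brascamp and Lieb [4].

\begin{lem}\label{cheeger}
We have $g(\tau)\le\tau\cdot r(T)$ for all $\tau$. Moreover, $\log g(e^{s_1},\dots,e^{s_m})$ is a convex function of $s\in\R^m$.
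\end{lem}
\begin{proof}
Let $\tau_i=e^{s_i}$, with $s$ ranging over a fixed bounded box, and let $q>1$. For a bounded measurable function $u>0$ on $\Omega$ define
$$f_i(y)=\Bigl(\frac1{\tau_i}\int_{\Omega\cap(y+E_i^\perp)}u^q\Bigr)^{1/(q+1)}\quad(y\in E_i),\qquad
\Phi u(x)=\Bigl(\sum_{i=1}^mf_i(x_{E_i})^{-q}\Bigr)^{-1/q}.$$
The map $\Phi$ preserves order and is homogeneous of degree $q/(q+1)$.

We first find a fixed point of $\Phi$. Let $B$ be an upper bound for all the numbers $|\Omega\cap(y+E_i^\perp)|/\tau_i$. The constant function $B$ satisfies $\Phi B\le B$. Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. By integrating over a ball of radius $\delta(x)/2$ in each fibre through $x$, and using that $\delta$ is bounded, we see that $\Phi(\delta^n)\ge\kappa\delta^n$ for some $\kappa>0$. By homogeneity, for small $\eta>0$ we have $\Phi(\eta\delta^n)\ge\eta\delta^n$, and also $\eta\delta^n\le B$. Hence the iterates $\Phi^kB$ decrease to a function $u\ge\eta\delta^n$, and $\Phi u=u$ by dominated convergence.

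Sums of log-convex functions are log-convex. Together with Prékopa's theorem, this shows by induction that each $\Phi^kB$ is jointly log-concave in $(x,s)$. The same is then true of $u$, and so $\mu_q=\sup_{x\in\Omega}u(x)$ is log-concave in $s$. We shall show that $\mu_q\to1/g(\tau)$ as $q\to\infty$.

From now on the $f_i$ are those belonging to the fixed point $u$. Put $\theta_i(x)=(u(x)/f_i(x_{E_i}))^q$. Then
\begin{equation}\label{shares}
\sum_{i=1}^m\theta_i=1\ \text{ on }\Omega,\qquad\int_{\Omega\cap(y+E_i^\perp)}\theta_i=\tau_if_i(y).
\end{equation}
So for any body $S\subset\conv T$ of positive volume,
$$|S|=\sum_i\int_{S\cap\Omega}\theta_i\le\sum_i\tau_i\int_{S_{E_i}}f_i\le(B\mu_q^q)^{1/(q+1)}\sum_i\tau_i|S_{E_i}| .$$
As $B$ does not depend on $q$, this gives
\begin{equation}\label{lower}
\liminf_{q\to\infty}\mu_q\ge\frac1{\tau\cdot r(S)}.
\end{equation}

For the other direction, note that each set $\{u>t\}$ is open and convex. Its projection onto $E_i$ lies in $\{f_i>t\}$, because $\theta_i\le1$. By the definition of $g$,
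$$g(\tau)\,|\{u>t\}|\le\sum_i\tau_i\,|\{f_i>t\}|\qquad(t>0).$$
Let $p=\sqrt q$, and integrate this against $(p+1)t^p\,dt$. Using (\ref{shares}), we obtain
$$g(\tau)\int_\Omega u^{p+1}\le\sum_i\tau_i\int_{E_i}f_i^{p+1}=\int_\Omega u^p\sum_i\theta_i^{1-p/q}\le m^{p/q}\int_\Omega u^p .$$
On the other hand, log-concavity gives $u\bigl(\frac{px+x_0}{p+1}\bigr)^{p+1}\ge u(x)^pu(x_0)$ for all $x,x_0\in\Omega$. Integrating over $x$ and taking the supremum over $x_0$, we get
$$(1+1/p)^n\int_\Omega u^{p+1}\ge\mu_q\int_\Omega u^p .$$
Therefore $g(\tau)\mu_q\le m^{p/q}(1+1/p)^n$, and so $\limsup_{q\to\infty}\mu_q\le1/g(\tau)$.

Comparing this with (\ref{lower}) for $S=T$ proves the first assertion. Taking $S$ to be a convex minimiser shows that $\mu_q\to1/g(\tau)$. Thus $1/g$ is log-concave in $s$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $\tau^0\in(0,\infty)^m$, and let $K$ attain the minimum defining $g(\tau^0)$. The linear function $\tau\cdot r(K)$ lies above $g$ and agrees with it at $\tau^0$. By the second part of Lemma \ref{cheeger}, some function of the form $C\prod_i\tau_i^{\alpha_i}$ lies below $g$ and agrees with it at $\tau^0$. Hence $g$ is differentiable at $\tau^0$, with gradient $r(K)$.

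Fix $\eta\in(0,1)$, and consider the function
$$g(\tau)-(1+\eta)\,\tau\cdot r(T)+\sum_i\log\tau_i .$$
By the first part of Lemma \ref{cheeger} it is at most $\sum_i(\log\tau_i-\eta\,r(T)_i\tau_i)$. So it attains a maximum at some $\tau\in(0,\infty)^m$. Its gradient vanishes there, which means that the corresponding minimiser $K$ satisfies
$$r(K)_i=(1+\eta)\,r(T)_i-1/\tau_i<(1+\eta)\,r(T)_i\qquad\text{for all }i .$$
In particular $|K|\ge|T|/2$, since $E_1=\{0\}$.

The convex bodies in $\conv T$ of volume at least $|T|/2$ form a compact space. We have shown that any finitely many of the closed conditions $|K_E|/|K|\le(1+\eta)|T_E|/|T|$, with $E$ a proper subspace and $\eta>0$, can be satisfied in this space. So all of them can be satisfied at once. The condition for $E=\R^n$ is trivial.
\end{proof}

It would be interesting to know the least dimension in which Question \ref{question} has a negative answer, and to have an explicit example. We also leave two conjectures. The first says that the loss in Theorem \ref{main} is of the right order.

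\begin{conj}
There is an absolute constant $C$ such that, for every body $T\subset\R^n$ of positive volume, some convex body $K$ has $|K|\ge C^{-n}|T|$ and $|K_E|\le|T_E|$ for every subspace $E$.
\end{conj}

Our proof of Theorem \ref{main} relies on imposing many bounds at the same time. It leaves open the possibility that convex bodies are always extremal for a single inequality of Loomis--Whitney type.

\begin{conj}
Let $E_1,\dots,E_m$ be subspaces of $\R^n$, and let $C,c_1,\dots,c_m>0$. If $|T|\le C\prod_i|T_{E_i}|^{c_i}$ holds for all convex bodies $T$, then it holds for all bodies $T$.
\end{conj}

\section{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item F. Alter and V. Caselles, Uniqueness of the Cheeger set of a convex body, Nonlinear Anal. \textbf{70} (2009), 32--44.
\item B. Bollobás and A. Thomason, Projections of bodies and hereditary properties of hypergraphs, Bull. London Math. Soc. \textbf{27} (1995), 417--424.
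\item K. J. Böröczky, E. Lutwak, D. Yang and G. Zhang, The log-Brunn--Minkowski inequality, Adv. Math. \textbf{231} (2012), 1974--1997.
\item H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Prékopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. \textbf{22} (1976), 366--389.
\item H. J. Brascamp, E. H. Lieb and J. M. Luttinger, A general rearrangement inequality for multiple integrals, J. Funct. Anal. \textbf{17} (1974), 227--237.
\item A. Burchard, Cases of equality in the Riesz rearrangement inequality, Ann. of Math. \textbf{143} (1996), 499--527.
\item M. Christ and D. Maldague, A symmetrization inequality shorn of symmetry, arXiv:1810.06091.
\item T. S. Han, Nonnegative entropy measures of multivariate symmetric correlations, Information and Control \textbf{36} (1978), 133--156.
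\item R. Karasev, A. Petrunin and A. Plakhov, An isoperimetric inequality for mean shadow, arXiv:2606.10608.
\item I. Leader, Ž. Ranđelović and E. Räty, Inequalities on projected volumes, arXiv:1909.12858.
\item E. Milman and A. Yehudayoff, Sharp isoperimetric inequalities for affine quermassintegrals, J. Amer. Math. Soc. \textbf{36} (2023), 1061--1101; arXiv:2005.04769.
\item OpenAI, The logarithmic Brunn--Minkowski conjecture, preprint, September 2026, \texttt{github.com/openai/math}.
\item A. Prékopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.
\end{enumerate}
\end{document}
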